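\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\btt}{{\tilde{\boldsymbol\tau}}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\cS}{\mathcal S}
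\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sX}{\mathsf X}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Max}{\mathsf{Max}_N}
\newcommand{\err}{\operatorname{err}}
\newcommand{\de}{\mathrm d}

\title{Stable Local Maxima of Multi-Species Spherical Spin Glasses\\ Throughout the Sub-Solvable Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Sellke proved that a strictly super-solvable $r$-species spherical spin glass has exactly $2^r$ critical points with high probability. In the strictly sub-solvable phase they showed that the \emph{expected} number is exponentially large, and left the typical number open. We prove that throughout this phase there are, with high probability, exponentially many local maxima with uniformly negative definite Hessian, at energies arbitrarily close to the algorithmic threshold. Hence the quenched and annealed phase boundaries coincide, and at this boundary the mixing time of low temperature Langevin dynamics changes from logarithmic to exponential. At distance $\kappa$ from the boundary, the quenched complexity of local maxima has exact order $\kappa^3$.

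We plant a chain of critical points along the optimal algorithmic path, and remove the planting one link at a time by second moment estimates. Hessian outliers are excluded by the second-order optimality of the path. No convexity of the mixture is assumed.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The Hamiltonian of a multi-species spherical spin glass is a Gaussian random function on a product of $r$ high-dimensional spheres. A strong external field makes its landscape as simple as topology allows. Huang and Sellke \cite{HS} found the phase boundary at which this happens on average. On the \emph{super-solvable} side there are exactly $2^r$ critical points, and low temperature Langevin dynamics mixes in time $O(\log N)$. On the \emph{sub-solvable} side the expected number of critical points is exponential.

An expectation can be dominated by rare samples, so this leaves room for an intermediate phase whose typical landscapes have few critical points. The same authors constructed exponentially many \emph{approximate} critical points in the sub-solvable phase \cite{HSopt}. These have degenerate Hessians and need not be close to exact critical points. A quenched lower bound for exact critical points is left open in \cite[Section 1, Question (2), and before Proposition 1.7]{HS}. We prove such a bound, and show that the points can be taken to be stable local maxima.

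\paragraph*{Landscape Complexity}
Annealed counts for one species were computed in \cite{ABC,AB}, and with external field in \cite{Fyo,BCNS}. The bipartite case is treated in \cite{McK}. Quenched lower bounds have come from the second moment method: for pure models \cite{Sub17}, their perturbations \cite{BSZ}, pure bipartite models \cite{Kiv}, and $1$-RSB models \cite{HScon}. Closest to our computation is the work of Belius and Schmidt \cite{BS}. For one species and no external field, they matched the first two moments, on the exponential scale, of the number of local maxima with given radial derivative. Their proof does not cover an external field, which correlates the critical points with each other, or several species.

\paragraph*{Our Results}
Theorem~\ref{thm:main} gives exponentially many stable local maxima in every non-degenerate strictly sub-solvable model. They accumulate at the energy $\ALG$, the limit of Lipschitz optimization algorithms \cite{HSalg}, although the points that the optimal algorithms return are only marginally stable \cite{HSopt}. Theorem~\ref{thm:order} shows that our bound has the right order near the phase boundary. Cubic vanishing of the \emph{annealed} complexity of minima is familiar from related models \cite{FW}.

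\paragraph*{Proof Techniques}
We follow the optimal path of \cite{HSalg} from its root to the product of spheres in short orthogonal steps. At each step we condition the Hamiltonian to have a critical point with prescribed Lagrange multipliers. We then show that this planted model and the original one agree on Lipschitz observables. For a step of length $t$ the available entropy is only of order $t^3$, so the second moment must be controlled to that order, uniformly over an $r$-dimensional overlap. Finally, the planted Hessian is a block Gaussian matrix plus a perturbation of large finite rank. It has no positive outlier because the associated quadratic form is dominated by the second variation of the algorithmic functional.

Several ingredients are borrowed. Orthogonal steps through bands go back to Subag \cite{Sub21}, and chains of critical points appear in \cite{HScon,DS}. Upgrading a second moment bound by concentration is due to Frieze \cite{Fri}, and transfer from a planted model to Achlioptas and Coja-Oghlan \cite{AC}. The Kac--Rice transfer that we use at the root follows an idea used in \cite{Hua}.

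\paragraph*{Connections to Algorithms}
Stable local maxima trap Langevin dynamics, which gives a converse to the fast mixing theorem of \cite{HS} (Theorem~\ref{thm:langevin}). For one species, slow mixing was proved under conditions on the Gibbs measure or the Parisi minimizer in \cite{BJ,GJ,Sel24}. The route through gapped states was used for the Sherrington--Kirkpatrick model in \cite{Sel25}.

\subsection{Model Description}

Fix $\lambda\in\R_{>0}^r$ with $\sum_s\lambda_s=1$. Partition $\{1,\dots,N\}$ into blocks $\mathcal I_1,\dots,\mathcal I_r$ with $|\mathcal I_s|/N\to\lambda_s$, and let $s(i)$ be the block of $i$. Given symmetric tensors $\Gamma^{(j)}=(\gamma_{s_1,\dots,s_j})$ with non-negative entries and i.i.d.\ standard Gaussians $g_{i_1,\dots,i_j}$, define
\[
H_N(\bs)=\sum_{j\ge1}N^{-\frac{j-1}2}\sum_{i_1,\dots,i_j}\gamma_{s(i_1),\dots,s(i_j)}\,g_{i_1,\dots,i_j}\,\sigma_{i_1}\cdots\sigma_{i_j}
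\quad\text{on}\quad
\cS_N=\{\bs:\|\bs_s\|^2=\lambda_sN\ \forall s\}.
\]
The mixture is $\xi(x)=\sum_j\sum_{s_1,\dots,s_j}\gamma_{s_1,\dots,s_j}^2\prod_{l\le j}\lambda_{s_l}x_{s_l}$. We put $\xi'=\nabla\xi(\one)$ and $\xi''=\nabla^2\xi(\one)$.

\begin{assumption}\label{as}
For some $K$, we have $\sum_j2^j\|\Gamma^{(j)}\|_\infty\le K$, and all entries of $\Gamma^{(2)},\Gamma^{(3)}$ are at least $1/K$.
\end{assumption}

This is the standing assumption of \cite{HS}, except that the external field $\Gamma^{(1)}$ may vanish in some or all species. We measure the distance to the phase boundary by
\[
\kappa=\lambda_{\max}\big(\operatorname{diag}(\xi')^{-1/2}\,\xi''\operatorname{diag}(\xi')^{-1/2}\big)-1 .
\]
The model is strictly super-solvable, solvable, or strictly sub-solvable when $\kappa<0$, $\kappa=0$, or $\kappa>0$ respectively.

\subsection{Basic Notations and Conventions}

Products, quotients and powers of vectors in $\R^r$ are coordinate-wise, and $\sum_s$ sums the coordinates of a vector expression. A vector that is added to or compared with a matrix stands for the diagonal matrix. For $x\in\R^r$ and $\by\in\R^N$, the vector $x\diamond\by$ has blocks $x_s\by_s$. Square brackets denote multilinear forms, possibly with slots left empty. The Riemannian Hessian is $\nabla^2_{\rm sp}$, the radial derivative is $v(\bs)=(\la\nabla_sH_N(\bs),\bs_s\ra/N)_{s\le r}$, and $\Max$ is the set of local maxima.

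Positive constants $c,C$ and those in $O(\cdot)$ depend only on $(\lambda,K)$. Constants $\tilde c,\tilde C$ may depend on all parameters except $N$, which is always large.

\subsection{Main Results on Stable Local Maxima}

The energy $\ALG$ and the radial derivative $v_*$ at the end of an optimal algorithmic path are recalled in Subsection~\ref{ss:path}.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as} holds and $\kappa>0$. Let $0<\eta\le\delta\le c\kappa^3$. With probability $1-e^{-\tilde cN}$, $H_N$ has at least $e^{c\delta N}$ local maxima, at mutual distances at least $c\delta^{1/6}\sqrt N$, each satisfying
\[
\nabla^2_{\rm sp}H_N(\bs)\preceq-\eta I,\qquad |H_N(\bs)/N-\ALG|\le C\delta,\qquad |v(\bs)-v_*|\le C\eta .
\]
\end{theorem}

\begin{theorem}\label{thm:order}
Suppose Assumption~\ref{as} holds and $\kappa>0$. Then
\[
\limsup_{N\to\infty}\frac1N\log\E|\Max|\le\frac12\log(1+\kappa)-\frac\kappa{2+\kappa}<\frac{\kappa^3}{24}.
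\]
Consequently $c\kappa^3\le\frac1N\log|\Max|\le\kappa^3/24$ with probability $1-e^{-\tilde cN}$.
\end{theorem}

Together with \cite[Theorems 1.5, 1.6]{HS}, this gives the quenched phase diagram of the models considered there. With high probability, the number of critical points is $2^r$ if $\kappa<0$, is $e^{o(N)}$ if $\kappa=0$, and is $e^{\Theta(N)}$ if $\kappa>0$.

\begin{remark}
Let $\Gamma^{(1)}>0$ and let $\overline F$ be the annealed complexity functional of \cite[Section 4]{HS}. Taking $\delta=c\kappa^3$ and $\eta\to0$, Theorem~\ref{thm:main} and \cite[Proposition 3.1]{HS} give $\overline F(v_*)\ge c\kappa^3$. Only $\overline F(v_*)\ge0$ is shown in \cite[Theorem 5.15]{HS}; strict positivity is one part of the conjecture that follows it.
\end{remark}

\begin{remark}
We do not determine the exact quenched complexity, and the cubic upper bound concerns local maxima, not all critical points. Some hypothesis like Assumption~\ref{as} is needed, since quadratic models have only polynomially many critical points. We do not treat other degenerate mixtures.
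\end{remark}

\subsection{Consequences for Langevin Dynamics}

Langevin dynamics is the diffusion on $\cS_N$ with generator $\mathsf L=\Delta_{\rm sp}+\beta\nabla_{\rm sp}H_N\cdot\nabla_{\rm sp}$. It is reversible for the Gibbs measure, whose density is proportional to $e^{\beta H_N}$. For $\kappa<0$ and large $\beta$, its mixing time is $O(\log N)$ by \cite[Theorem 1.8]{HS}.

\begin{theorem}\label{thm:langevin}
Suppose Assumption~\ref{as} holds and $\kappa>0$. There are $\beta_0,c_1>0$, depending on $(\lambda,\xi)$, such that with probability $1-e^{-\tilde cN}$ the following holds for all $\beta\ge\beta_0$. The operator $-\mathsf L$ has at least $e^{c_1N}$ eigenvalues below $e^{-c_1\beta N}$, and the total variation mixing time is at least $e^{c_1\beta N}/2$.
\end{theorem}

\begin{proof}
Take the maxima $\bs_j$ of Theorem~\ref{thm:main} with $\eta=\delta=c\kappa^3$. By \cite[Proposition 2.3]{HS}, with probability $1-e^{-\tilde cN}$,
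\begin{equation}\label{eq:smooth}
\max_{\bs\in\cS_N}\|\nabla^jH_N(\bs)\|_{\rm op}\le\tilde CN^{1-j/2},\qquad j\le3 .
\end{equation}
So for a small constant $\varrho$, the geodesic balls of radius $2\varrho\sqrt N$ about the $\bs_j$ are disjoint, and $\nabla^2_{\rm sp}H_N\preceq-\delta/2$ on them. At distances between $\varrho\sqrt N$ and $2\varrho\sqrt N$ from $\bs_j$ we have $H_N\le H_N(\bs_j)-\delta\varrho^2N/4$. Within distance $\varrho_1\sqrt N$, for a smaller constant $\varrho_1$, we have $H_N\ge H_N(\bs_j)-\delta\varrho^2N/8$.

Let $\varphi_j$ be a $1$-Lipschitz cutoff equal to $1$ within distance $\varrho\sqrt N$ of $\bs_j$ and to $0$ beyond $2\varrho\sqrt N$. By volume comparison, its Rayleigh quotient is at most $(2\varrho/\varrho_1)^Ne^{-\beta\delta\varrho^2N/8}$. The $\varphi_j$ have disjoint supports, so the min--max principle gives the eigenvalue claim for large $\beta$. The mixing time is at least $\log 2$ divided by the spectral gap.
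\end{proof}

\section{Further Preliminaries}

\subsection{Rescaling and Concentration}

From now on we rescale block $s$ by $(\lambda_sN)^{-1/2}$ and divide the Hamiltonian by $N$. Put $R(\bx,\by)=(\la\bx_s,\by_s\ra)_{s\le r}$. The state space becomes $\cS=\{R(\bs,\bs)=\one\}$. The rescaled Hamiltonian $H$, whose law we denote by $\P$, has covariance $\xi(R(\bx,\by))/N$. Thus, with derivatives of $\xi$ taken at $R(\bx,\tilde\bx)$,
\begin{equation}\label{eq:cov}
N\operatorname{Cov}\big(\la\nabla H(\bx),\by\ra,\la\nabla H(\tilde\bx),\tilde\by\ra\big)=\nabla\xi\cdot R(\by,\tilde\by)+\nabla^2\xi\,[R(\by,\tilde\bx),R(\bx,\tilde\by)].
\end{equation}
The radial derivative is $v(\bs)=R(\nabla H(\bs),\bs)$. The Riemannian Hessian is the form $\nabla^2H(\bs)[\by,\by]-v(\bs)\cdot R(\by,\by)$ on $\{R(\by,\bs)=0\}$. If this form is at most $-\eta\|\by\|^2$, then $\nabla^2_{\rm sp}H_N\preceq-\eta I$, since $\lambda_s\le1$.

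In any orthonormal basis adapted to the blocks, $H(\bx)=N^{-1/2}\sum_\alpha\sqrt{c_\alpha}\,g_\alpha\bx^\alpha$ with i.i.d.\ standard Gaussians $g_\alpha$. Here $c_\alpha\ge c$ for all monomials of degree $2$ or $3$. For $h=\sum h_\alpha\bx^\alpha$ put
\[
\|h\|_\cH^2=\sum_\alpha h_\alpha^2/c_\alpha,\qquad \|h\|_*=\max_\cS\big(|h|+\|\nabla h\|+\|\nabla^2h\|_{\rm op}\big).
\]
The reproducing property gives $\|h\|_*\le C\|h\|_\cH$. An \emph{observable} is a sequence $f=f_N(H)\ge0$ of functions that are $1$-Lipschitz for $\|\cdot\|_*$ and invariant under block-wise rotations. Gaussian concentration gives the following.

\begin{lemma}\label{lem:conc}
Let $\P'$ be obtained from $\P$ by conditioning on jointly Gaussian variables and adding a deterministic function. If $f$ is an observable, $\iota>0$, and $\P'(f\le\iota)\ge e^{-o(N)}$, then $\P'(f>2\iota)\le e^{-c\iota^2N}$.
\end{lemma}

\subsection{The Algorithmic Path}\label{ss:path}

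Write $\xi_s=\partial_s\xi$. A point $x\in(0,1]^r$ is \emph{super-solvable} if $\nabla\xi(x)/x-\nabla^2\xi(x)\succeq0$. For an increasing $C^1$ path $\Psi:[q_*,1]\to[0,1]^r$ with $\Psi(1)=\one$, let
\[
\mathbb A(\Psi)=\sum_s\sqrt{\lambda_s\Psi_s(q_*)\,\xi_s(\Psi(q_*))}+\sum_s\int_{q_*}^1\sqrt{\lambda_s\Psi_s'\,(\xi_s\circ\Psi)'}\,\de q .
\]

\begin{proposition}[{\cite[Section 1.2 and Theorem 3]{HSalg}; see also \cite[Section 2.1]{HSopt}}]\label{prop:HS}
Let $\kappa>0$. The maximum of $\mathbb A$ over paths starting at $0$ or at a super-solvable point is $\ALG$. It is attained by a $C^2$ path $\Phi$ with $q_*<1$, $\lambda\cdot\Phi(q)=q$ and $\Phi_s'>0$, which has the following properties. Let $B=\nabla^2\xi(\Phi)$ and $u=\sqrt{\lambda\Phi'/(B\Phi')}$.
\begin{enumerate}
\item[(a)] $u'=-\zeta\Phi'$ for a scalar function $\zeta$.
\item[(b)] Either $\Gamma^{(1)}=0$ and $\Phi(q_*)=0$, or $\Phi(q_*)$ is super-solvable and $\nabla\xi(\Phi)/\Phi=\lambda/u^2$ at $q_*$.
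\end{enumerate}
\end{proposition}

In \cite{HSalg} the first term of $\mathbb A$ is the value of a root-finding trajectory, which exists for every super-solvable endpoint. The identity in (b) restates their condition that $\Phi'(q_*)$ lies in the kernel of $\nabla\xi/\Phi-B$. Fix such a $\Phi$, and define along it
\[
T=\nabla^3\xi(\Phi),\quad M=\frac\lambda{u^2}-B,\quad v=\frac\lambda u+Bu,\quad \theta=\frac{\zeta\lambda\Phi'}{u^3},\quad \chi=\tfrac12T[\Phi',\Phi',\Phi'].
\]
Put $v_*=v(1)$ and $L=1-q_*$. By definition $M\Phi'=0$, and (a) gives $M'=2\theta-B'$. Hence
\begin{equation}\label{eq:ids}
v'=B'u,\qquad M\Phi''=B'\Phi'-2\theta\Phi',\qquad \chi=\sum_s\theta(\Phi')^2 .
\end{equation}

\begin{lemma}\label{lem:reg}
The quantities $\Phi_s',u_s,\zeta,\chi$ lie in $[c,C]$, and $\Phi,u$ are smooth with each derivative $O(1)$. The matrix $M$ is positive semidefinite with kernel $\R\Phi'$, and its other eigenvalues are at least $c$. Moreover $\lambda/u^2+B\succeq c$ and $L\ge c\kappa$.
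\end{lemma}

\begin{proof}
All entries of $B$, $T$ and $B\Phi'$ lie in $[c,C]$. So $\Phi'_s\asymp u_s^2$, and the last identity in \eqref{eq:ids} gives $\zeta\asymp1$. In particular $u$ decreases. By (b), $\Phi_s(q_*)\le Cu_s(q_*)^2$, so $1=\Phi_s(1)\le Cu_s(q_*)^2$. As $(\lambda/u)'=\zeta B\Phi'=O(1)$, we get $u_s\ge c$ throughout.

The claims on $M$ follow from $M[x,x]=\frac12\sum_{s,j}B_{sj}\Phi'_s\Phi'_j(x_s/\Phi'_s-x_j/\Phi'_j)^2$. Now \eqref{eq:ids} and $\lambda\cdot\Phi''=0$ express $\zeta$ and $\Phi''$ as smooth functions of $(\Phi,\Phi')$, which gives the derivative bounds. Applying $M\succeq0$ to $(|x_s|)_s$ shows $(\lambda/u^2+B)[x,x]\ge2\sum_sB_{ss}x_s^2$. Finally $\kappa\le C$ always. If $L$ is small, then $\Phi(q_*)=\one+O(L)$ is super-solvable, so $\kappa\le CL$.
\end{proof}

\subsection{Random Matrix Theory}

\begin{lemma}\label{lem:rmt}
Let $W$ be symmetric, with blocks of sizes $\lambda_sN+o(N)$ and independent centered Gaussian entries of variance $(1+\delta_{ij})\xi''_{s(i)s(j)}/N$. For each $\iota>0$, with probability tending to $1$, we have $v_*+\iota\lambda-W\succeq c\iota$, and the trace of the $s$-th diagonal block of $(v_*+\iota\lambda-W)^{-1}$ is at most $Nu_s(1)$.
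\end{lemma}

\begin{proof}
We use the following facts from \cite{AEK,AEKN}; see \cite[Proposition 2.8, Lemma 2.10]{HS}. The top eigenvalue of $\lambda^{-1/2}(W-v_*)\lambda^{-1/2}$ converges to the common right endpoint $x_+$ of the supports of certain probability measures $\mu_s$. For $x>x_+$, the block traces of $N^{-1}(v_*+x\lambda-W)^{-1}$ converge to $m_s(x)=\int\mu_s(\de y)/(x-y)$. These solve $\lambda/m+\xi''m=v_*+x\lambda$.

Let $u=u(1)$. For large $x$ we have $m<u$ in every coordinate. If $x>0$, $m(x)\le u$ and $m_s(x)=u_s$, the equation gives $v_{*,s}+x\lambda_s\le v_{*,s}$, which is false. So $m(x)<u$ for all positive $x\ge x_+$. If $x_+>0$, then $\lambda/m^2-\xi''\succ M(1)\succeq0$ at $x_+$. The implicit function theorem then continues $m$ analytically through $x_+$, which is impossible at a point of the support. Hence $x_+\le0$.
\end{proof}

\subsection{An Inequality for the Complexity Functional}

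Let $B$ be a symmetric matrix with non-negative entries and let $u,D\in\R^r_{>0}$. For $z\in\R^r$ define
\begin{equation}\label{eq:cF}
\cF(D,z)=\frac12\sum_s\lambda\Big(1-\log\frac{Du^2}\lambda\Big)+\frac12B[u,u]-\Big(\frac\lambda u+Bu\Big)\cdot z+\frac12(D+B)[z,z].
\end{equation}
For $\vartheta\ge0$, let $G_\vartheta(d)=2\frac{d-1}{d+1}-\log d$ for $d\ge1$, and $G_\vartheta(d)=d-1-\log d-\frac{(1-d)^2}{(2+\vartheta)d}$ for $0<d<1$. Differentiation shows that $G_\vartheta$ increases strictly up to $d=1/(1+\vartheta)$ and then decreases strictly. Its maximum is $\log(1+\vartheta)-\frac{2\vartheta}{2+\vartheta}$.

\begin{lemma}\label{lem:global}
Suppose $B\preceq\lambda/u^2$ and $B\preceq(1+\vartheta)D$, and put $d=Du^2/\lambda$. There is $z$ with $|z_s|\le u_s(2+1/d_s)$ and $\cF(D,z)\le\frac12\sum_s\lambda_sG_\vartheta(d_s)$.
\end{lemma}

\begin{proof}
For $z=u(1+y)$ we have $2\cF(D,z)=B[uy,uy]+\sum_s\lambda\big(d(1+y)^2-2y-1-\log d\big)$. Split $y$ into its positive and negative parts. The cross term is non-positive, so
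\[
B[uy,uy]\le B[uy_-,uy_-]+B[uy_+,uy_+]\le\sum_s\lambda\big(y_-^2+(1+\vartheta)d\,y_+^2\big).
\]
Take $y_s=\frac{1-d_s}{1+d_s}$ if $d_s\ge1$, and $y_s=\frac{1-d_s}{(2+\vartheta)d_s}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}, given Theorem~\ref{thm:main}]
By the Kac--Rice formula, $\E|\Max|$ depends on $\xi$ only through $(\xi',\xi'')$. Adding a small multiple of $\sum_s(x_s^3-3x_s^2+3x_s)$ to $\xi$ preserves these, so we may assume $\Gamma^{(1)}>0$.

By \cite[Proposition 3.1]{HS} and its proof, critical points with radial derivative near $v$ contribute at exponential rate $\overline F(v)$. This function is continuous, and large $v$ are negligible. Let $\mu(v)$ be the limiting spectral measure of the Hessian, which is continuous in $v$. If $\int y_+\,\mu(v)(\de y)\ge\eps$, the Hessian is negative semidefinite with conditional probability at most $e^{-\tilde cN^2}$ \cite{GZ}. By Cauchy--Schwarz such $v$ are negligible too. Letting $\eps\to0$, it suffices to bound $\overline F(v)$ when $\mu(v)$ is supported in $(-\infty,0]$.

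For such $v$ the Dyson equation at $0$ has a negative real solution $-u$. By \cite[Lemma 4.8]{HS}, $v=\lambda/u+\xi''u$ and $\xi''\preceq\lambda/u^2$. The formula of \cite[Lemma 4.4]{HS} reads $\overline F(v)=\min_z\cF(\xi',z)$ with $B=\xi''$. Lemma~\ref{lem:global} with $\vartheta=\kappa$ gives the first inequality. Its right side is $x-\tanh x<x^3/3$ for $x=\frac12\log(1+\kappa)\le\kappa/2$. Markov's inequality and Theorem~\ref{thm:main} give the last claim.
\end{proof}

\paragraph*{Organization}
Section~\ref{s:plant} constructs the planted model and reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{s:second} proves the second moment estimate. Section~\ref{s:hess} analyzes the planted Hessian.

\section{Planting a Local Maximum}\label{s:plant}

\subsection{The Planted Chain}

Put $t=C_0\delta^{1/3}$ for a large constant $C_0$. The constant in the hypothesis $\delta\le c\kappa^3$ is chosen after $C_0$. By Lemma~\ref{lem:reg}, we may therefore assume that $\eta/t^3$ and $t/L$ are below any prescribed constant. Choose times
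\[
q_*=q^0<q^1<\dots<q^{k-1}=1-t<q^k=1,
\]
where the first $k-1$ steps have a common length $\tilde t\le ct^2$. Write $\Phi^i,B^i,T^i$ for values at $q^i$, and $\Delta$ for the increment from $i-1$ to $i$. Every term with index $-1$ is zero by convention. Define
\[
w^i=\Delta\Phi^i,\quad a^i=\Delta\nabla\xi(\Phi^i),\quad D^i=\frac{a^i}{w^i},\quad v^i=v(q^i)+2\eta1_{\{i=k\}}\one,\quad z^i=(D^i+B^i)^{-1}v^i,
\]
and $b^i=\Delta v^i-(\Delta B^i)z^i$ for $i\ge1$. By Proposition~\ref{prop:HS}(b), $D^0=\lambda/u(q_*)^2$ and $z^0=u(q_*)$. If $\Phi(q_*)=0$, then step $0$ and all terms belonging to it are omitted, here and below.

\begin{lemma}\label{lem:step}
Let step $i\ge1$ have length $t_i$, and evaluate $u,\zeta,\theta$ and $\nu=\Phi'$ at $q^i$. Then
\[
w^i=t_i\nu+O(t_i^2),\quad D^i=\frac\lambda{u^2}-t_i\theta+O(t_i^2),\quad z^i=u+\frac{t_i}2\zeta\nu+O(t_i^2),\quad b^i=O(t_i^3).
\]
Moreover $E:=\sum_{i=0}^kz^i\cdot a^i=\ALG+O(t^3)$.
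\end{lemma}

\begin{proof}
The vector $D^i$ is the $\Phi'$-weighted average of $\lambda/u^2$ over the step, and $(\lambda/u^2)'=2\theta$. For $J=\lambda/u^2+B^i$ we have $Ju=v(q^i)$ and $J\nu=2\lambda\nu/u^2$, so
\begin{equation}\label{eq:J}
J^{-1}(\theta u)=\zeta\nu/2 .
\end{equation}
This gives the expansion of $z^i$. In particular $z^i$ equals the value of $u$ at the midpoint of the step, up to $O(t_i^2)$. By \eqref{eq:ids} and the midpoint rule, $b^i=\int_{q^{i-1}}^{q^i}B'(u-z^i)\,\de q+O(t_i^3)=O(t_i^3)$. In the same way $z^i\cdot a^i=\int_{q^{i-1}}^{q^i}u\cdot B\Phi'\,\de q+O(t_i^3)$. These integrals and $z^0\cdot a^0$ add up to $\mathbb A(\Phi)$.
\end{proof}

Fix vectors $\bt^0,\dots,\bt^k$ with $R(\bt^i,\bt^j)=w^i1_{\{i=j\}}$, and put $\bs^i=\sum_{j\le i}\bt^j$. Let $U_i$ be the span of the blocks $\bt^j_s$ with $j\le i$. Define
\[
\bX^i=\mathsf P_{U_{i-1}^\perp}\big(\nabla H(\bs^i)-\nabla H(\bs^{i-1})\big),\qquad
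\psi^i(\bx)=b^i\cdot\big(R(\bx,\bs^{i-1})-\Phi^{i-1}\big)\Big(\frac{R_1(\bx,\bt^i)}{w^i_1}\Big)^2,
\]
with $\bX^0=\nabla H(\bs^0)$ and $\psi^0=0$. For $i\ge1$, the vector $\bX^i$ involves only monomials of degree at least $2$ in the coordinates of $U_{i-1}^\perp$. The earlier $\bX^j$ involve only monomials of degree at most $1$ in these coordinates. So $\bX^0,\dots,\bX^k$ are independent. Adding $\psi^i$ to $H$ changes none of them, because $\psi^i$ depends only on the coordinates of $U_i$, has degree exactly $2$ in those of $U_{i-1}^\perp$, and vanishes on $\bs^{i-1}+U_{i-1}^\perp$.

Let $\P_i$ be the law obtained by conditioning $H$ on $\bX^j=v^j\diamond\bt^j$ for all $j\le i$, and then adding $\sum_{j\le i}\psi^j$. Set $\P_{-1}=\P$. The law $\P_i$ is invariant under block-wise rotations fixing $U_i$. Under it, the monomials of degree at least $2$ in $U_i^\perp$ keep their original law and are independent of the rest.

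The role of $\psi^i$ is to correct the gradient along $\bs^{i-1}$, which the conditioning leaves free. To measure the result, define for $\bs\in\cS$
\[
\err(H,\bs)=|H(\bs)-E|+\|\nabla H(\bs)-v^k\diamond\bs\|+\max_{\substack{\|\by\|\le1\\R(\by,\bs)=0}}\big(\nabla^2H(\bs)[\by,\by]-v_*\cdot R(\by,\by)\big).
\]
This is non-negative and $1$-Lipschitz in $H$ for $\|\cdot\|_*$.

\begin{proposition}\label{prop:hess}
Under $\P_k$, $\err(H,\bs^k)\to0$ in probability.
\end{proposition}

\subsection{Removing the Planting}

Fix $i\ge1$ and a small $\eps>0$. Let $\de\bt$ be the uniform probability measure on $\{\bt\in U_{i-1}^\perp:R(\bt,\bt)=w^i\}$. Define $\bX_\bt$ and $\psi_\bt$ like $\bX^i$ and $\psi^i$, with $\bt$ in place of $\bt^i$. Let $\bY_\bt=\bX_\bt+\sqrt{\eps w^i/N}\diamond\bg$, where $\bg$ is an independent standard Gaussian in $U_{i-1}^\perp$. Let $\P_\bt$ be obtained from $\P_{i-1}$ by conditioning on $\bY_\bt=v^i\diamond\bt$ and adding $\psi_\bt$, and put $\cL_\bt=\de\P_\bt/\de\P_{i-1}$. For a pair $\bt,\btt$, write $\rho=R(\bt,\btt)/w^i\in[-1,1]^r$.

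\begin{proposition}\label{prop:second}
For $0<\eps\le t_i^6$,
\[
\E_{i-1}\iint_{\rho_1\ge-1/2}\cL_\bt\cL_\btt\,\de\bt\,\de\btt\le e^{o(N)},\qquad
\E_{i-1}\iint_{\rho_1\ge1/2}\cL_\bt\cL_\btt\,\de\bt\,\de\btt\le e^{-ct_i^3N}.
\]
\end{proposition}

The kernel $\rho_1$ is positive semidefinite, and $\rho_1+\frac12\le\frac321_{\{\rho_1\ge-1/2\}}$. So the first bound implies
\begin{equation}\label{eq:L2}
\E_{i-1}\Big(\int\cL_\bt\,\de\bt\Big)^2\le e^{o(N)} .
\end{equation}

We also need to know that the noise is harmless. By \eqref{eq:cov} and $D^i+B^i\succ0$, the spectrum of $N\operatorname{Cov}(\bX^i)$ is bounded below independently of $N$. Thus under $\P_{i-1}$, $H$ is a part independent of $\bX^i$ plus a linear function of $\bX^i$ whose norm as a map into $\cH$ is bounded. Under $\P_{\bt^i}$ the first part is shifted by $\psi^i$, and $\E\|\bX^i-v^i\diamond\bt^i\|^2=o_\eps(1)$. Here $o_\eps(1)$ tends to $0$ with $\eps$, uniformly in $N$. Therefore
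\begin{equation}\label{eq:couple}
\P_{\bt^i}\text{ and }\P_i\text{ can be coupled with }\E\|H-H'\|_*=o_\eps(1).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $0\le i\le k$. If an observable $f$ tends to $0$ in $\P_i$-probability, then it does so in $\P_{i-1}$-probability.
\end{lemma}

\begin{proof}
Fix $\iota>0$, and first let $i\ge1$. By \eqref{eq:couple} and rotation invariance, $\P_\bt(f\le\iota)\ge1/2$ for all $\bt$ when $\eps$ is small. Cauchy--Schwarz and \eqref{eq:L2} give $\P_{i-1}(f\le\iota)\ge e^{-o(N)}$. Now apply Lemma~\ref{lem:conc}.

For $i=0$, restrict $\tilde H=H+\sqrt{\eps/N}\la\bg,\cdot\ra$ to $\{R(\bs,\bs)=\Phi^0\}$, with $\bg$ an independent standard Gaussian. This is a model with positive external field in every species. It is strictly super-solvable, since $D^0+\eps/\Phi^0-B^0\succ0$. By \cite[Theorems 1.5, 1.6]{HS}, its expected number of critical points is $e^{o(N)}$, and with high probability it has a critical point of type $\one$. The formula for that type shows that this point satisfies $\nabla\tilde H(\bs)=\tilde v\diamond\bs$ with $|\tilde v-v^0|\le\eps'$, for a deterministic $\eps'=o_\eps(1)$.

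For such $\tilde v$, the law of $H$ given $\nabla\tilde H(\bs^0)=\tilde v\diamond\bs^0$ can be coupled with $\P_0$ as in \eqref{eq:couple}. For small $\eps$, Lemma~\ref{lem:conc} shows that $f(H)>2\iota$ has conditional probability at most $e^{-c\iota^2N}$, uniformly in $\tilde v$. Apply the weighted Kac--Rice formula \cite[Theorem 6.4]{AW} and Cauchy--Schwarz. The conditional Hessian determinant satisfies $(\E\det^2)^{1/2}\le e^{o(N)}\E|\det|$, by \cite[Theorem A.2]{BBM} as in the proof of \cite[Proposition 3.1]{HS}. So the expected number of critical points with $|\tilde v-v^0|\le\eps'$, counted on the event $f(H)>3\iota$, is exponentially small. Such a point exists with high probability, so $\P(f>3\iota)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\frac12\sqrt{w^k_1}\ge c\sqrt t$, and let $c_2$ be a small constant. Define the observable
\[
f(H)=\inf_{\mathcal A}\max_{\bs\in\mathcal A}\err(H,\bs),
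\]
where $\mathcal A$ ranges over $\ell$-separated subsets of $\cS$ with at least $e^{c_2t^3N}$ points. We first show that $f\to0$ in $\P_{k-1}$-probability.

Fix $\iota>0$. Let $\mathcal G=\{\bt:\err(H,\bs^{k-1}+\bt)\le\iota\}$ and $Z=\int_{\mathcal G}\cL_\bt\,\de\bt$. Proposition~\ref{prop:hess} and \eqref{eq:couple} give $\E_{k-1}Z\ge1/2$ for small $\eps$. By \eqref{eq:L2} and the Paley--Zygmund inequality, $Z\ge1/4$ with probability at least $e^{-o(N)}$. By Proposition~\ref{prop:second} and Markov's inequality,
\[
Z_2:=\iint_{\rho_1\ge1/2}\cL_\bt\cL_\btt\,\de\bt\,\de\btt\le e^{-2c_2t^3N}
\]
outside an event of exponentially small probability.

A maximal $\ell$-separated set $\mathcal A\subseteq\mathcal G$ splits $\mathcal G$ into $|\mathcal A|$ cells of diameter at most $2\ell$. Two points in one cell have $\rho_1\ge1/2$, so $Z^2\le|\mathcal A|Z_2$ by Cauchy--Schwarz. Hence $\P_{k-1}(f\le\iota)\ge e^{-o(N)}$, and Lemma~\ref{lem:conc} proves the claim.

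Repeated use of Lemma~\ref{lem:transfer} gives $f\to0$ in $\P$-probability. By Lemma~\ref{lem:conc}, $\P(f<\iota)\ge1-e^{-\tilde cN}$ for every $\iota>0$. At a point with $\err\le\iota$, the Riemannian gradient has norm at most $\iota$. Since $v^k=v_*+2\eta\one$, the Riemannian Hessian there is at most $-2\eta+2\iota$. Take $\iota$ much smaller than $\eta^2$ and $\ell\eta$. On the event \eqref{eq:smooth}, the Hessian stays below $-\eta$ on a geodesic ball whose radius does not depend on $\iota$. So there is an exact local maximum within distance $C\iota/\eta$. These maxima are $\ell/2$-separated. For small $\iota$ their energies and radial derivatives are within $\eta$ of $E$ and $v^k$. Lemma~\ref{lem:step} and $t^3=C_0^3\delta$ complete the proof.
\end{proof}

\section{The Second Moment of One Step}\label{s:second}

Here we prove Proposition~\ref{prop:second}. We drop the index $i$. Thus $t$ is the length of the step, $\eta$ is zero unless $i=k$, and $u,B,T,\zeta,\theta,\chi$ and $\nu=\Phi'$ are evaluated at $q^i$. Let $D_*=\lambda/u^2$ and $J=D_*+B$.

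\subsection{Formula for the Exponent}

With $\cF$ as in \eqref{eq:cF}, put $\cF_\eta(D',z')=\cF(D',z')-2\eta\sum_sz'$. For $D'$ near $D_*$ let $F(D')=\min_{z'}\cF_\eta(D',z')$. The minimizer is $z(D')=(D'+B)^{-1}v^i$. Expanding the inverse and the logarithm gives $F(D_*+h)=F_2(h)+F_3(h)+\mathcal R(h)$, where
\[
F_2(h)=-\tfrac12\big(J^{-1}-(2D_*)^{-1}\big)[hu,hu],\qquad
F_3(h)=\sum_s\Big(\frac h2\big(J^{-1}(hu)\big)^2-\frac{h^3u^2}{6D_*^2}\Big),
\]
and $\nabla^j\mathcal R(h)=O(|h|^{4-j}+\eta)$ for $j\le2$. We also write $F_2,F_3$ for the associated symmetric multilinear forms. Since $2D_*-J=M$ and $\theta u=\zeta D_*\nu$, Lemma~\ref{lem:reg} and \eqref{eq:J} give
\begin{equation}\label{eq:F23}
F_2(\theta,\cdot)=0,\qquad F_2(h)\le-c\operatorname{dist}(h,\R\theta)^2,\qquad F_3(\theta)=-\omega,\quad\text{where }\omega=\zeta^2\chi/24 .
\end{equation}
Let $D_\eps=D+\eps\one$. By Lemma~\ref{lem:step}, $h^0:=D_\eps-D_*=-t\theta+O(t^2)$. Hence $F(D_\eps)=\omega t^3+O(t^4+\eta)$. Also $2\nabla F(D)=z^2-\lambda/D$, which gives the following estimate, needed in Section~\ref{s:hess}:
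\begin{equation}\label{eq:gradF}
\lambda/D-z^2=O(t^2),\qquad\sum_s\theta\,(\lambda/D-z^2)=\tfrac14\zeta^2\chi t^2+O(t^3).
\end{equation}

For $\rho\in(-1,1)^r$ define
\[
a(\rho)=\nabla\xi(\Phi^{i-1}+w\rho)-\nabla\xi(\Phi^{i-1}),\qquad B_\rho=\nabla^2\xi(\Phi^{i-1}+w\rho),\qquad D^\pm=\frac{wD_\eps\pm a(\rho)}{w(1\pm\rho)}.
\]
The power series $a(\cdot)$ has non-negative coefficients, so $|a_s(\rho)|\le a_s(\one)=w_sD_s$. Put
\[
S(\rho)=\inf_{z^+,z^-}\Big\{\cF_\eta(D^+,z^+)+\cF_\eta(D^-,z^-)-\tfrac14(B-B_\rho)[z^+-z^-,z^+-z^-]\Big\}-2F(D_\eps).
\]

\begin{lemma}\label{lem:S}
If $t$ and $\eta/t^3$ are below a small constant and $\eps\le t^6$, then $S(\rho)\le-ct^3\rho_1^2$ for all $\rho\in(-1,1)^r$ with $\rho_1\ge-1/2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Each $\psi_\bt$ vanishes on $\bs^{i-1}+U_{i-1}^\perp$. So the Gaussians $\la H,\psi_\bt\ra_\cH$ are independent of the family $(\bX_\btt)$. The Cameron--Martin formula gives
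\[
\E_{i-1}[\cL_\bt\cL_\btt]=\frac{p_2(v^i\diamond\bt,v^i\diamond\btt)}{p_1(v^i\diamond\bt)^2}\,e^{N\la\psi_\bt,\psi_\btt\ra_\cH}.
\]
Here $p_1$ is the density of $\bY_\bt$, and $p_2$ is the density of $(\bY_\bt,\bY_\btt)$ with independent noises. Since $\psi_\bt$ has only monomials of degrees $2$ and $3$, and $b=O(t^3)$,
\[
\la\psi_\bt,\psi_\btt\ra_\cH=\rho_1^2\|\psi_\bt\|_\cH^2\le C\rho_1^2|b|^2/t^2\le Ct^4\rho_1^2 .
\]

By \eqref{eq:cov}, for $\by,\tilde\by\in U_{i-1}^\perp$,
\begin{align*}
N\operatorname{Var}\la\by,\bY_\bt\ra&=wD_\eps\cdot R(\by,\by)+B[R(\by,\bt),R(\by,\bt)],\\
N\operatorname{Cov}(\la\by,\bY_\bt\ra,\la\tilde\by,\bY_\btt\ra)&=a(\rho)\cdot R(\by,\tilde\by)+B_\rho[R(\by,\btt),R(\tilde\by,\bt)].
\end{align*}
The joint covariance, times $N$, has spectrum in $[\eps\min_sw_s,C]$. The terms with $B$ and $B_\rho$ have bounded rank. So, uniformly in $\rho$, the determinants contribute $-\frac12\sum_s\lambda\log\big(1-a(\rho)^2/(wD_\eps)^2\big)+o(1)$ to $\frac1N\log(p_2/p_1^2)$. The exponent of $p_1^{-2}$ contributes $(D_\eps+B)^{-1}[v^i,v^i]$. By convex duality, the exponent of $p_2$ contributes at most
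\[
-\la\by,v^i\diamond\bt\ra-\la\tilde\by,v^i\diamond\btt\ra+\tfrac N2\operatorname{Var}\big(\la\by,\bY_\bt\ra+\la\tilde\by,\bY_\btt\ra\big)
\]
for any $\by,\tilde\by$. Take $\by=\by^++\by^-$ and $\tilde\by=\by^+-\by^-$, where $\by^\pm=\frac{z^\pm}{2w(1\pm\rho)}\diamond(\bt\pm\btt)$. The last display becomes
\[
\sum_\pm\Big(-v^i\cdot z^\pm+\tfrac12(D^\pm+B)[z^\pm,z^\pm]\Big)-\tfrac14(B-B_\rho)[z^+-z^-,z^+-z^-].
\]

On compact subsets of $(-1,1)^r$, the density of $\rho$ is $\exp\big(\frac N2\sum_s\lambda\log(1-\rho^2)+o(N)\big)$. For fixed $\eps$ we have $\E_{i-1}[\cL_\bt\cL_\btt]\le e^{\tilde CN}$, so the complement of a large compact set is negligible. The two logarithmic terms combine to $-\frac12\sum_s\lambda\log(D^+D^-/D_\eps^2)$. Thus overlap $\rho$ contributes at exponential rate at most $S(\rho)+Ct^4\rho_1^2$. Lemma~\ref{lem:S} gives both bounds.
\end{proof}

\subsection{Maximizing over the Overlap}

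\begin{proof}[Proof of Lemma~\ref{lem:S}]
Let $g=(D^--D^+)/2$. Then
\begin{equation}\label{eq:g}
h^\pm:=D^\pm-D_\eps=\mp(1\mp\rho)g,\qquad w(1-\rho^2)g=\rho\,a(\one)-a(\rho)+\eps w\rho .
\end{equation}
We first check that Lemma~\ref{lem:global} applies to $D^\pm$. Integrating $\nabla^2\xi$ along segments gives, coordinate-wise,
\begin{align*}
D^-w(1-\rho)&\ge a(\one)-a(\rho)\ge(1-Ct|\one-\rho|)\,B\big(w(1-\rho)\big),\\
D^+w(1+\rho)&\ge a(\rho)-a(-\one)\ge(1-Ct)\,B\big(w(1+\rho)\big).
\end{align*}
The vectors $w(1\pm\rho)$ are positive. By the Perron--Frobenius theorem,
\[
B\preceq(1+Ct|\one-\rho|)D^-,\qquad B\preceq(1+Ct)D^+.
\]
In particular $D_s^\pm\ge c$, so the vectors $z^\pm$ supplied by Lemma~\ref{lem:global} are bounded. Fix a small constant $\mu_0$, as required in Case 3, and take $t$ small in terms of $\mu_0$.

\paragraph*{Case 1: $|g|\ge\mu_0$.}
One of $D^\pm$ is at distance at least $\mu_0$ from $D_*$. On $[c,\infty)$ we have $G_{Ct}\le G_0+O(t)$. The function $G_0$ is non-positive, and is bounded away from $0$ outside any neighborhood of $1$. As $B-B_\rho=O(t)$, Lemma~\ref{lem:global} gives $S(\rho)\le-c(\mu_0)+O(t)$, which suffices.

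\paragraph*{Case 2: $|g|\le\mu_0$ and $|\one-\rho|\le t^4$.}
Here $h^+=O(t^4)$ and $B-B_\rho=O(t^5)$. Take $z^+=z(D^+)$, and take $z^-$ from Lemma~\ref{lem:global} with $\vartheta=O(t^5)$. Then
\[
S(\rho)\le-F(D_\eps)+O(t^4+\eta)\le-\omega t^3/2 .
\]

\paragraph*{Case 3: $|g|\le\mu_0$ and $|\one-\rho|\ge t^4$.}
Put $p=\rho_1\ge-1/2$, $x=p/(1+p)$ and $m=|g|+t|\rho|$. We first locate $\rho$ and $g$. Expand $a(\cdot)$ in \eqref{eq:g}. Each remainder below vanishes at both $\rho=0$ and $\rho=\one$, and $\eps\le t^2|\one-\rho|$. Therefore
\begin{align}
w_s(1-\rho_s^2)g_s&=\sum_jB^{i-1}_{sj}w_j(\rho_s-\rho_j)+O(t^2|\rho|\,|\one-\rho|),\label{eq:e1}\\
\sum_sw^2(1-\rho^2)g&=\tfrac12T^{i-1}[w,w\rho,w(1-\rho)]+O(t^4|\rho|\,|\one-\rho|).\label{eq:e2}
\end{align}
Choosing $s$ in \eqref{eq:e1} to maximize $\rho_s$ gives $\max\rho-\min\rho\le C|\one-\rho|m$. Since $m$ is small, $\rho=p\one+O((1-p)m)$. Dividing \eqref{eq:e2} by $t^2(1-p^2)$ now gives
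\[
\sum_s\nu^2g=t\chi x+O(m(m+t)).
\]
Let $\mu=\operatorname{dist}(g,\R\theta)\le\mu_0$. Since $\sum_s\nu^2\theta=\chi$, we get $g=tx\theta+O(\mu+m(m+t))$. This implies $m\le C(\mu+t|p|)$. With $n=\mu+t^2|p|$, it follows that $m(m+t)\le Cn$ and
\begin{equation}\label{eq:h}
\begin{gathered}
g=tx\theta+O(n),\qquad h^\pm=\mp(1\mp p)tx\theta+O(n)=O(m),\\
h^++h^-=2\rho g=2ptx\theta+O(mn/t)=O(m^2/t).
\end{gathered}
\end{equation}

Take $z^\pm=z(D^\pm)$. We expand the terms of $S$ up to errors $O(\mathcal E)$, where $\mathcal E=(t+m)mn$. For a function $P$ write $\mathsf DP=P(h^0+h^+)+P(h^0+h^-)-2P(h^0)$. By \eqref{eq:F23} and \eqref{eq:h},
\begin{align*}
\mathsf DF_2&=2F_2(h^0,h^++h^-)+2F_2(g)+2F_2(\rho g)\le-c\mu^2+O(\mathcal E),\\
\mathsf D\mathcal R&=O\big(t^3|h^++h^-|+(t+m)^2m^2\big)=O(\mathcal E),\\
\mathsf DF_3&=3F_3(h^0,h^0,h^++h^-)+\sum_\pm\big(3F_3(h^0,h^\pm,h^\pm)+F_3(h^\pm)\big)\\
&=\omega t^3\big[(1+(1-p)x)^3+(1-p)^3-2\big]+O(\mathcal E).
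\end{align*}
By \eqref{eq:J}, $z^+-z^-=2J^{-1}(gu)+O(n)=tx\zeta\nu+O(n)$. Also $B-B_\rho=t(1-p)T[\nu]+O(t(t+m))$. Hence
\[
\tfrac14(B-B_\rho)[z^+-z^-,z^+-z^-]=12\,\omega t^3(1-p)x^2+O(\mathcal E).
\]
The main terms combine through the identity
\[
(1+(1-p)x)^3+(1-p)^3-2-12(1-p)x^2=-\frac{p^2\big(6+6(1+p)(1-p^2)+2p^4\big)}{(1+p)^3}\le-\frac34p^2 .
\]
Thus $S(\rho)\le-c(\mu^2+t^3p^2)+O(\mathcal E)$. Finally,
\[
\mathcal E\le C(t+\mu)(\mu+t|p|)(\mu+t^2|p|)\le C(\mu_0+\sqrt t)(\mu^2+t^3p^2),
\]
so the error is absorbed when $\mu_0$ and $t$ are small.
\end{proof}

\section{Absence of Hessian Outliers}\label{s:hess}

Here we prove Proposition~\ref{prop:hess}. Write $\bar u=u(1)$. The letter $t$ again denotes the length of the last step.

\subsection{Reduction to a Quadratic Form}

Given $e^0,\dots,e^{k-1}\in\R^r$ and $e^k=0$, define
\begin{equation}\label{eq:Q}
\begin{split}
Q(e)={}&-\sum_{i=0}^k\sum_s\frac1{w^i}\Big(\frac\lambda{\bar u}(\Delta e^i)^2-2z^i\,\Delta e^i\,\Delta(Be)^i+\frac{\bar u}{D^i}\big(\Delta(Be)^i\big)^2\Big)\\
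&+\sum_{i=0}^{k-1}T^i[z^i-z^{i+1},e^i,e^i]+\sum_{i=1}^k\frac{4(b^i\cdot e^{i-1})\,\Delta e^i_1}{w^i_1},
\end{split}
\end{equation}
where $(Be)^i=B^ie^i$.

\begin{lemma}\label{lem:Q}
The form $Q$ is negative semidefinite.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hess}]
By \eqref{eq:cov} and the definition of $z^i$, we have $N\operatorname{Cov}(\bX^i)\big((z^i/w^i)\diamond\bt^i\big)=v^i\diamond\bt^i$. So the mean of $H$ under $\P_k$ is $\sum_i(\phi^i+\psi^i)$, where
\[
\phi^i(\bx)=\sum_s\frac{z^i_s}{w^i_s}R_s(\bx,\bt^i)\big(\xi_s(R(\bx,\bs^i))-\xi_s(R(\bx,\bs^{i-1}))\big).
\]
The subtracted term is absent for $i=0$. At $\bs^k$ we have $\phi^i=z^i\cdot a^i$, $\psi^i=0$, and
\[
\nabla\phi^i=v^i\diamond\bs^i-(v^{i-1}+b^i)\diamond\bs^{i-1},\qquad\nabla\psi^i=b^i\diamond\bs^{i-1}.
\]
So $H(\bs^k)$ has mean $E$, and $\nabla H(\bs^k)$ has mean $v^k\diamond\bs^k$. The conditioning forces $\nabla H(\bs^k)\in U_k$. The value, gradient and Hessian along $U_k$ are finitely many Gaussians of variance $O(1/N)$. This handles the first two terms of $\err$.

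Write a tangent vector as $\be+\by$ with $\be\in U_k$ and $\by\in U_k^\perp$, and put $e^i=R(\be,\bs^i)$. Then $e^k=0$ and $R(\be,\be)=\sum_i(\Delta e^i)^2/w^i$. The Hessian form is
\[
\nabla^2H(\bs^k)[\be,\be]+2\la\boldsymbol Z_\be,\by\ra+W[\by,\by].
\]
The three terms involve monomials of degrees $0$, $1$ and $2$ in $U_k^\perp$, so they are independent. The matrix $W$ is as in Lemma~\ref{lem:rmt}. The mean of the first term is
\[
\sum_i\sum_sz^i\Big(\frac{2\Delta e^i\Delta(Be)^i}{w^i}+\Delta\big(T^i[e^i,e^i]\big)\Big)+\sum_{i\ge1}\frac{4(b^i\cdot e^{i-1})\Delta e^i_1}{w^i_1}.
\]

For a unit vector $\by\in U_k^\perp$ in block $s$, the process $\partial_\by H$ on $U_k$ has covariance $\xi_s(R(\cdot,\cdot))/N$ under $\P$. Its increments along $\bs^0,\dots,\bs^k$ are independent with variances $a^i_s/N$, and $\P_k$ conditions them to vanish. The $i$-th increment has covariance $\Delta(Be)^i_s/N$ with $\partial_\be\partial_\by H(\bs^k)$. So $\boldsymbol Z_\be$ has independent centered coordinates, with variance in block $s$ equal to $\Sigma_s/N$, where
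\[
\Sigma=\xi''R(\be,\be)-\sum_i\big(\Delta(Be)^i\big)^2/a^i .
\]
Fix $\iota>0$. By Lemma~\ref{lem:rmt} and concentration of Gaussian quadratic forms, with probability tending to $1$ and uniformly in $\|\be\|\le1$,
\[
\sup_\by\big\{2\la\boldsymbol Z_\be,\by\ra-(v_*+\iota\lambda-W)[\by,\by]\big\}=(v_*+\iota\lambda-W)^{-1}[\boldsymbol Z_\be,\boldsymbol Z_\be]\le\bar u\cdot\Sigma+o(1).
\]
Add the mean of the first term, and subtract $v_*\cdot R(\be,\be)$ with $v_*=\lambda/\bar u+\xi''\bar u$. After summation by parts the result is $Q(e)+o(1)$. So the last term of $\err$ is at most $\iota+o(1)$, by Lemma~\ref{lem:Q}.
\end{proof}

\subsection{The Second Variation of the Algorithmic Functional}

Let $e\in H^1([q_*,1];\R^r)$ with $e(1)=0$, and with $e(q_*)=0$ if $\Phi(q_*)=0$. Define vector-valued measures
\[
\de\sA=\frac{(e')^2}{\Phi'}\,\de q,\qquad\de\sX=\frac{e'\,(Be)'}{\Phi'}\,\de q,\qquad\de\sB=\frac{u^2((Be)')^2}{\lambda\Phi'}\,\de q .
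\]
Each also has an atom at $q_*$, given by the same formula with the primes deleted. Let $\sA(q),\sB(q)$ be their distribution functions, and put $I=\int\zeta T[\Phi',e,e]\,\de q$. The continuum analog of \eqref{eq:Q} is
\[
\cQ(e)=I-\sum_s\int\Big(\frac\lambda{\bar u}\,\de\sA-2u\,\de\sX+\bar u\,\de\sB\Big).
\]
The last integrand is the square $\frac{\bar uu^2}{\lambda\Phi'}\big(\frac\lambda{\bar uu}e'-(Be)'\big)^2\de q$, and the atom is a square in the same way. Define also
\[
V=B\sA+T[e,e]-\sB,\qquad\cV(e)=\int_{q_*}^1\zeta\Phi'\cdot V\,\de q=\int(u-\bar u)\cdot\de V,
\]
where $\de V$ includes the atom $V(q_*)$.

\begin{lemma}\label{lem:var}
$\cQ(e)\le-\cV(e)$.
\end{lemma}

\begin{proof}
By density we may take $e$ smooth. Let $\mathbb A_1,\mathbb A_2$ be the first two derivatives of $\mathbb A(\Phi+\eps e)$ at $\eps=0$. We use
\[
\partial_\eps^2\sqrt{\lambda PY}=\sqrt{\lambda PY}\Big(\frac{\partial_\eps^2Y}{2Y}-\frac14\Big(\frac{\partial_\eps P}P-\frac{\partial_\eps Y}Y\Big)^2\Big)
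\]
for $P$ affine in $\eps$. At $\eps=0$ we have $Y=\lambda P/u^2$, both in the integrand and in the root term. Integration by parts with $u'=-\zeta\Phi'$ gives
\[
\mathbb A_1=-\frac12\int\zeta\,e\cdot M\Phi'\,\de q=0,\qquad
4\mathbb A_2=2I-\sum_s\int\Big(\frac\lambda u\,\de\sA-2u\,\de\sX+u\,\de\sB\Big).
\]
Since $\zeta B\Phi'=(\lambda/u)'$, we also have
\[
\cV=I+\sum_s\int\Big(\Big(\frac\lambda{\bar u}-\frac\lambda u\Big)\de\sA-(u-\bar u)\,\de\sB\Big).
\]
Therefore $\cQ=4\mathbb A_2-\cV$, and it remains to show $\mathbb A_2\le0$.

For small $\eps$ the path $\Phi+\eps e$ is increasing. If $\Phi(q_*)=0$, it competes in Proposition~\ref{prop:HS} and we are done. Otherwise, the least eigenvalue of $\nabla\xi(x)/x-\nabla^2\xi(x)$ at $x=\Phi(q_*)$ is zero and simple. Its derivative in the direction $\Phi'(q_*)$ is $-2\chi/|\Phi'|^2\ne0$. So for $e(q_*)$ outside a hyperplane, the perturbed root is super-solvable for one sign of $\eps$. As $\mathbb A_1=0$, maximality gives $\mathbb A_2\le0$. Continuity extends this to all $e$.
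\end{proof}

In the rest of this section $x=1-q$. Outside integrals over the whole path, the symbols $\zeta,\theta,\chi,M,B',T,\Phi''$ and $\nu=\Phi'$ denote values at $q=1$.

\begin{lemma}\label{lem:slack}
We have $\cV\ge c\big(L|e(q_*)|^2+\int x^2|e'|^2\de q\big)$ and $\int|e|^2\de q+\sup_qx|e(q)|^2\le C\cV$. Moreover, for $0<x_0\le L$,
\begin{equation}\label{eq:sharp}
\cV\ge(1-Cx_0)\,\frac\zeta2\int_{x\le x_0}x^2\,T[\nu,\nu,(e')^2/\nu]\,\de q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(y)=\sum_n\varphi_ny^n$ be a power series on $\R^r$ with non-negative coefficients. At $\Phi(q)$ put
\begin{align*}
\mathcal G(\varphi)&=\nabla\varphi\cdot\sA+\nabla^2\varphi[e,e]-(\nabla\varphi\cdot e)^2/\varphi\\
&=\nabla\varphi\cdot(\sA-e^2/\Phi)+\min_{y\in\R}\sum_n\varphi_n\Phi^n\big(n\cdot(e/\Phi)-y\big)^2 .
\end{align*}
Both terms on the second line are non-negative, because $\sA\ge e^2/\Phi$ by Cauchy--Schwarz.

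At the root, $V_s(q_*)=\mathcal G(\xi_s)$. Keeping the monomials $y_j$ and $y_j^2$ of $\xi_s$, for each $j$, gives $V_s(q_*)\ge c|e(q_*)|^2$.

For $q>q_*$, we have $\lambda_s\Phi'_s/u_s^2=\sum_jB_{sj}\Phi'_j$. Cauchy--Schwarz gives
\[
\sB_s'\le\sum_j\frac{\big(B_{sj}e_j'+T(q)[e]_{sj}\Phi'_j\big)^2}{B_{sj}\Phi'_j}.
\]
Expanding the square and differentiating $V$, we get $V_s'\ge\sum_j\Phi_j'\,\mathcal G(\partial_j\xi_s)$. The constant and linear coefficients of $\partial_j\xi_s$ are at least $c$. The two formulas for $\mathcal G$ therefore give
\[
V_s'\ge c|\sA|,\qquad V_s'\ge T(q)[\Phi',\sA]_s-C|e|^2 .
\]

Since $u_s-\bar u_s\ge cx$, the first of these bounds and Fubini's theorem prove the first claim. The second claim follows from it, by Hardy's inequality
\[
\int|e|^2\de q\le2L|e(q_*)|^2+4\int x^2|e'|^2\de q
\]
and by $|e(q)-e(q_*)|^2\le(1-q)^{-1}\int x^2|e'|^2$. For \eqref{eq:sharp}, discard the non-negative contribution of $x>x_0$ and use the second bound on $V'$. On $x\le x_0$ we have $u-\bar u=x\zeta\nu(1+O(x_0))$, and $\int_{x\le x_0}x\,\sA\,\de q\ge\frac12\int_{x<x_0}x^2\,\de\sA$. The term $C|e|^2$ costs at most $Cx_0\cV$.
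\end{proof}

\subsection{The Last Step}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Interpolate $e^0,\dots,e^{k-1}$ linearly to a path $e$ on $[q_*,1-t]$. Decompose its endpoint as
\[
\hat e:=e^{k-1}=\alpha\nu+e^\perp,\qquad T[\nu,\nu,e^\perp]=0,
\]
and put $\cN=t\alpha^2+|e^\perp|^2/t$. Extend $e$ to $[1-t,1]$ by
\[
e(1-x)=\frac xt\big(\hat e+\alpha(t-x)\Phi''\big).
\]
Split $\cQ(e)=\cQ_1+\cQ_2$ into the contributions of $[q_*,1-t]$ and $(1-t,1]$. Let $Q_2$ be the sum of the two $i=k$ terms in \eqref{eq:Q} and $T^{k-1}[u(1-t)-z^k,\hat e,\hat e]$. By Lemma~\ref{lem:step}, the rest of \eqref{eq:Q} is a Riemann sum for $\cQ_1$. Precisely,
\begin{equation}\label{eq:disc}
|Q(e)-\cQ_1-Q_2|\le C\tilde t\Big(|e(q_*)|^2+\int_{q_*}^{1-t}|e'|^2\de q\Big)\le C\tilde t\,t^{-2}\,\cV ,
\end{equation}
where the last step uses Lemma~\ref{lem:slack}. We now compare $Q_2$ with $\cQ_2$. Put
\[
y=M\hat e+t\alpha\big(B'\nu-\tfrac12\theta\nu\big),\qquad\|y\|_\theta^2=\zeta\sum_sy^2/\theta .
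\]
Note that $|y|\le C\sqrt{t\cN}$ and $\|\theta\nu\|_\theta^2=\zeta\chi$.

\paragraph*{The discrete step.}
Write $w,z,D$ for $w^k,z^k,D^k$. Completing the square, the $i=k$ term of the first line of \eqref{eq:Q} is
\[
-\sum_s\frac{\bar uz^2}{\lambda w}\Big(\frac\lambda{\bar uz}\hat e-B^{k-1}\hat e\Big)^2-\sum_s\frac{\bar u}{\lambda w}\Big(\frac\lambda D-z^2\Big)\big(B^{k-1}\hat e\big)^2 .
\]
By Lemma~\ref{lem:step}, $\frac\lambda{\bar uz}\hat e-B^{k-1}\hat e=y+O(t^{3/2}\sqrt\cN)$. So the first sum contributes $-\|y\|_\theta^2/t+O(t\cN)$. By \eqref{eq:gradF} and $\xi''\nu=\lambda\nu/\bar u^2$, the second contributes $-\frac14\zeta\chi t\alpha^2+O(t\cN)$. The term with $T^{k-1}$ equals $\zeta\chi t\alpha^2+O(t\cN)$, and the term with $b^k$ is $O(t\cN)$. Thus
\begin{equation}\label{eq:Q2}
Q_2=-\|y\|_\theta^2/t+\tfrac34\zeta\chi t\alpha^2+O(t\cN).
\end{equation}

\paragraph*{The continuous step.}
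At $q=1-x$ with $x\le t$, Taylor expansion and \eqref{eq:ids} give
\begin{align*}
-t\Big(\frac\lambda{\bar uu}e'-(Be)'\Big)&=M\hat e+\alpha(t-2x)M\Phi''+\alpha x(2B'\nu-\theta\nu)+O(t^{3/2}\sqrt\cN)\\
&=y+3\alpha(x-t/2)\,\theta\nu+O(t^{3/2}\sqrt\cN).
\end{align*}
Integrating the square contributes $-\|y\|_\theta^2/t-\frac34\zeta\chi t\alpha^2$ to $\cQ_2$. The part of $I$ on this interval contributes $\frac23\zeta\chi t\alpha^2$. Both values hold up to $O(t\cN)$, so
\begin{equation}\label{eq:diff}
Q_2-\cQ_2=\tfrac56\zeta\chi t\alpha^2+O(t\cN).
\end{equation}

\paragraph*{Conclusion.}
Let $x_0=\sqrt{tL}$, and let $o(1)$ tend to $0$ with $t/L$. Our extension satisfies
\[
\int_{x\le t}x^2(e_s')^2\,\de q=\frac t3\hat e_s^2+O(t^2|\hat e|^2).
\]
By Cauchy--Schwarz and the bound $\sup x|e|^2\le C\cV$,
\[
\int_{t\le x\le x_0}x^2(e_s')^2\,\de q\ge t\big(\hat e_s-e_s(1-x_0)\big)^2\ge t\hat e_s^2-o(1)\cV .
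\]
Since $T[\nu,\nu,\hat e^2/\nu]\ge2\chi\alpha^2$, the bound \eqref{eq:sharp} gives $(1+o(1))\cV\ge\frac43\zeta\chi t\alpha^2$. Combine this with \eqref{eq:diff} and Lemma~\ref{lem:var}. As $\frac56/\frac43=\frac58<\frac23$, we obtain
\[
\cQ_1+Q_2\le-\cV/3+Ct\cN .
\]

On the other hand, dropping the squares in $\cQ_1$ gives $\cQ_1\le C\int|e|^2\le C\cV$. By Lemma~\ref{lem:reg}, $\|y\|_\theta^2\ge c|e^\perp|^2-Ct^2\alpha^2$. With \eqref{eq:Q2} and $t\alpha^2\le C\cV$, this yields
\[
\cQ_1+Q_2\le C\cV-c\cN .
\]
Adding $\sqrt t$ times this inequality to the previous one gives $\cQ_1+Q_2\le-\cV/5$ for small $t$. By \eqref{eq:disc}, $Q(e)\le0$ once $\tilde t\le ct^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.
\bibitem{AEK} O.~Ajanki, L.~Erd\H os, and T.~Kr\"uger. Universality for general Wigner-type matrices. \emph{Probab. Theory Related Fields} 169, 2017.
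\bibitem{AEKN} J.~Alt, L.~Erd\H os, T.~Kr\"uger, and Y.~Nemish. Location of the spectrum of Kronecker random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
\bibitem{AB} A.~Auffinger and G.~Ben Arous. Complexity of random smooth functions on the high-dimensional sphere. \emph{Ann. Probab.} 41, 2013.
\bibitem{ABC} A.~Auffinger, G.~Ben Arous, and J.~\v Cern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BCNS} D.~Belius, J.~\v Cern\'y, S.~Nakajima, and M.~Schmidt. Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field. arXiv:2104.06345.
\bibitem{BS} D.~Belius and M.~Schmidt. Complexity of local maxima of given radial derivative for mixed $p$-spin Hamiltonians. arXiv:2207.14361.
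\bibitem{BBM} G.~Ben Arous, P.~Bourgade, and B.~McKenna. Exponential growth of random determinants beyond invariance. \emph{Probab. Math. Phys.} 3, 2022.
\bibitem{BJ} G.~Ben Arous and A.~Jagannath. Spectral gap estimates in mean field spin glasses. arXiv:1705.04243.
\bibitem{BSZ} G.~Ben Arous, E.~Subag, and O.~Zeitouni. Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime. \emph{Comm. Pure Appl. Math.} 73, 2020.
\bibitem{DS} A.~Dembo and E.~Subag. Disordered Gibbs measures and Gaussian conditioning. arXiv:2409.19453.
\bibitem{Fri} A.~Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.
\bibitem{Fyo} Y.~Fyodorov. High-dimensional random fields and random matrix theory. arXiv:1307.2379.
\bibitem{FW} Y.~Fyodorov and I.~Williams. Replica symmetry breaking condition exposed by random matrix calculation of landscape complexity. \emph{J. Stat. Phys.} 129, 2007.
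\bibitem{GJ} R.~Gheissari and A.~Jagannath. On the spectral gap of spherical spin glass dynamics. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5, 2000.
\bibitem{Hua} B.~Huang. Capacity threshold for the Ising perceptron. arXiv:2404.18902.
\bibitem{HSalg} B.~Huang and M.~Sellke. Algorithmic threshold for multi-species spherical spin glasses. arXiv:2303.12172.
\bibitem{HScon} B.~Huang and M.~Sellke. A constructive proof of the spherical Parisi formula. arXiv:2311.15495.
\bibitem{HSopt} B.~Huang and M.~Sellke. Optimization algorithms for multi-species spherical spin glasses. \emph{J. Stat. Phys.} 191, 2024. arXiv:2308.09672.
\bibitem{HS} B.~Huang and M.~Sellke. Strong topological trivialization of multi-species spherical spin glasses. arXiv:2308.09677.
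\bibitem{Kiv} P.~Kivimae. The ground state energy and concentration of complexity in spherical bipartite models. \emph{Comm. Math. Phys.} 403, 2023.
\bibitem{McK} B.~McKenna. Complexity of bipartite spherical spin glasses. arXiv:2105.05043.
\bibitem{Sel24} M.~Sellke. On marginal stability in low temperature spherical spin glasses. arXiv:2409.15728.
\bibitem{Sel25} M.~Sellke. Exponentially slow mixing of the low temperature SK model. arXiv:2511.22621.
\bibitem{Sub17} E.~Subag. The complexity of spherical $p$-spin models---a second moment approach. \emph{Ann. Probab.} 45, 2017.
\bibitem{Sub21} E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} 74, 2021.
\end{thebibliography}

\end{document}
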